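\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\HH{\mathfrak{H}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\BB{\mathbf{B}_2}
\newcommand{\Mat}{\operatorname{Mat}_2}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Borcherds products for replicable functions without the theta-lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnahan proved that for a completely replicable modular function $f$ with integer coefficients, $f(\sigma)-f(\tau)$ has a Borcherds product expansion at every cusp. We deduce this theorem directly from the replication identities, including the divisor, the Weyl vectors and the absolute values of the leading constants. The tools are a finite Fourier transform and the transformation law of Siegel functions.

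The proof uses no theta integral, no genus zero theorem, no rationality theorem for vector-valued forms, and no classification. It also shows that the reality hypothesis in Carnahan's theorem on Hecke-monic functions always holds.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper concerns the higher level versions of the Koike-Norton-Zagier identity
\[ J(\sigma)-J(\tau)=p^{-1}\prod_{m>0,\ n\in\Z}(1-p^mq^n)^{c(mn)}, \]
in which $p=e^{2\pi i\sigma}$, $q=e^{2\pi i\tau}$, and $J=j-744=\sum c(n)q^n$. After taking logarithms, the identity says that each Hecke operator turns $J$ into a polynomial in $J$. The replicable functions of \cite{CN79} and \cite{N84} are defined by a twisted form of this property, so for such a function $f$, a product for $f(\sigma)-f(\tau)$ at $(i\infty,i\infty)$ is little more than the definition. At higher level there are other cusps, and the definition says nothing evident about them.

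Carnahan \cite[Theorem 3.24]{C12} showed that there is a product at each cusp, and that a single vector-valued modular function supplies all of the exponents. For a McKay-Thompson series, the product at $(i\infty,0)$ is the denominator formula of one of the Lie algebras of generalized moonshine. His proof draws on four substantial sources:
\begin{itemize}
\item the genus zero theorem of \cite{C10}, which builds on \cite{CG97};
\item the singular theta-lift \cite[Theorem 13.3]{B98}, with its proof adapted to real exponents;
\item McGraw's theorem \cite{M03} on integral bases for spaces of vector-valued forms;
\item for non-monstrous functions, a case-by-case computation of poles, based on the classification in \cite{ACMS92} and \cite{F93}.
\end{itemize}
The related results of Scheithauer \cite{S08} for squarefree level and of Ye \cite{Y17} for Hauptmoduln of $\Gamma_0(N)$ also rest on the theta-lift. We know of no earlier treatment of all cusps that avoids it.

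We will use none of these sources. The product at $(i\infty,i\infty)$ is the exponential of a power series in $p$ whose coefficients are finite Hecke sums. These sums make sense for every $\tau$, so $\tau$ can be moved to any cusp while $\sigma$ stays near $i\infty$. Since $f(\sigma)-f(\tau)$ is antisymmetric, we can then exchange the variables and repeat. For $A,B\in SL_2(\Z)$, this gives the route
\[ (i\infty,i\infty)\ \xrightarrow{\ \text{move }\tau\ }\ (i\infty,A\infty)\ \xrightarrow{\ \text{exchange}\ }\ (A\infty,i\infty)\ \xrightarrow{\ \text{move }\tau\ }\ (A\infty,B\infty). \]
The first step already determines the whole divisor. Orders of vanishing are integers, so the polar coefficients of the vector-valued function are integers, and this replaces the case-by-case computation.

\section{Main results}

\begin{thmm} (Theorem \ref{thm:main} and Proposition \ref{prop:rep})
Let $f=q^{-1}+O(q)$ be a replicable modular function for $\Gamma_0(N)$. Its replicates determine a vector-valued modular function $F$, with components $F_{i,j}=\sum_\nu c_{i,j}(\nu)q^\nu$ for $i,j\in\Z/N\Z$. At every cusp of $\HH\times\HH$ and for every Weyl chamber, $f(\sigma)-f(\tau)$ equals the Borcherds product formed from $F$. In particular,
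\[ f(\sigma)-f(-1/\tau)=p^{-1}\prod_{m>0,\ n\in\frac1N\Z}(1-p^mq^n)^{c_{m,Nn}(mn)}. \]
\end{thmm}

This is the first main theorem of \cite{C12}, where $f$ is also assumed to be completely replicable with integer coefficients. The detailed form of that theorem concerns Hecke-monic functions and assumes that certain coefficients of $F$ are real. Whether this always holds is left unresolved there.

\begin{thmm} (Corollaries \ref{cor:real} and \ref{cor:lattice})
For any principally normalized Hecke-monic function, the coefficients $c_{i,j}(\nu)$ are real, and they are integers for $\nu<0$. All conclusions of \cite[Theorem 3.24]{C12} hold without a reality hypothesis.
\end{thmm}

The other two main results of \cite{C12} apply the displayed product to Lie algebras and to generalized moonshine. We do not revisit those applications.

\section{Summary}

Section \ref{sec:vector} sets up the Fourier transform, and Section \ref{sec:hecke} uses it to move $\tau$. We read off the divisor in Section \ref{sec:divisor} and reach all cusps in Section \ref{sec:all}. Section \ref{sec:rep} shows that replicable modular functions satisfy our hypotheses. Section \ref{sec:compare} translates the result into lattice notation and gives an example, and the last section poses two questions.

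\subsubsection*{Acknowledgements}
Several ingredients are borrowed. The function $F$ is Carnahan's construction, following a suggestion of Borcherds. Proposition \ref{prop:hecke} extends the Hecke computations at $(i\infty,i\infty)$ and $(i\infty,0)$ in \cite{B92} and \cite{C12}. Writing a product as a theta block times the exponential of a Hecke sum, and combining this with an exchange of variables, is the method of Borcherds \cite{B95} and Gritsenko-Nikulin \cite{GN98}. Our Fourier transform is the mixed model of the Weil representation. Kudla \cite{K14} applies it inside the theta integral, and the two factors that we call $G_E$ and $P_E$ have counterparts in his formula. The invariance assertion in Proposition \ref{prop:rep} was proved without classification by Culf and Sebbar \cite{CS26}, and our proof of that proposition follows theirs in part, together with an idea from \cite{AL70}.

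\section{Automorphic infinite products}

We write $\HH$ for the upper half-plane, $e(x)=e^{2\pi ix}$, $p=e(\sigma)$, $q=e(\tau)$, $y_1=\im\sigma$ and $y_2=\im\tau$. We put $\Gamma=SL_2(\Z)$, with generators $S=\sm{0}{-1}{1}{0}$ and $T=\sm1101$. Modular functions are holomorphic on $\HH$ and meromorphic at the cusps.

\subsection{Vector-valued functions} \label{sec:vector}

\begin{defn} \label{def:family}
A Hecke family of level $N$ consists of modular functions $f_{i,j}$, indexed by row vectors $(i,j)\in(\Z/N\Z)^2$, such that:
\begin{enumerate}
\item[(a)] $f_{i,j}(\gamma\tau)=f_{(i,j)\gamma}(\tau)$ for all $\gamma\in\Gamma$;
\item[(b)] $f_{0,j}=q^{-1}+O(q)$ for all $j$;
\item[(c)] for each $\ell\ge1$, the sum $\sum_{ad=\ell}\sum_{0\le b<d}f_{0,a}\left(\frac{a\tau+b}{d}\right)$ is a polynomial in $f:=f_{0,1}$.
\end{enumerate}
\end{defn}

A principally normalized Hecke-monic function in the sense of \cite{C12} is a Hecke family, with $f_{i,j}(\tau)=f(g^i,g^j,\tau)$. We fix a Hecke family and set
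\[ F_{i,j}=\frac1N\sum_{a\in\Z/N\Z}e(-aj/N)f_{i,a}=\sum_\nu c_{i,j}(\nu)q^\nu. \]
Condition (b) gives
\begin{equation} \label{eq:row}
F_{0,j}=\delta_{j,0}\,q^{-1}+O(q).
\end{equation}

The letters $k,m,n,r$ will denote the entries of a rational matrix $\lambda=\sm kmnr$. Put
\[ Q(\lambda)=mn-kr,\qquad \lambda(\sigma,\tau)=(\sigma,1)\,\lambda\,(\tau,1)^\tr=k\sigma\tau+m\sigma+n\tau+r, \]
and $(\lambda,\mu)=Q(\lambda+\mu)-Q(\lambda)-Q(\mu)$. The lattice $I\!I_{1,1}(N)\times I\!I_{1,1}$ and its dual are
\[ M=\begin{pmatrix}N\Z&\Z\\ \Z&\Z\end{pmatrix},\qquad M^\vee=\begin{pmatrix}\Z&\Z\\ \Z&\frac1N\Z\end{pmatrix}. \]
Let $F_\lambda=F_{-k,Nr}$ for $\lambda\in M^\vee$, and $F_\lambda=0$ otherwise. To work at the cusp $(A\infty,B\infty)$, where $A,B\in\Gamma$, we relabel the components:
\[ F^{A,B}_{A^\tr\lambda B}=F_\lambda. \]
Write $c^{A,B}(\lambda)$ for the coefficient of $q^{Q(\lambda)}$ in $F^{A,B}_\lambda$, and $c=c^{1,1}$. The symmetry $F_{\lambda^\tr}=F_\lambda$ and equation \eqref{eq:row} give, respectively,
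\begin{equation} \label{eq:sym}
c^{A,B}(\lambda^\tr)=c^{B,A}(\lambda),\qquad\text{and}\qquad c^{1,B}(\lambda)=0\ \text{ if }k=m=0.
\end{equation}

Let $\Lambda=\frac1N\Z/N\Z$, a group of order $N^2$ on which $e(xy)$ is a perfect pairing. Since $N\Mat(\Z)\subset M\subset M^\vee\subset\frac1N\Mat(\Z)$, we may index all of the $F^{A,B}$ by the same finite set $\Mat(\Lambda)$.

\begin{defn}
A Weil function is a collection $E=(E_\lambda)_{\lambda\in\Mat(\Lambda)}$ of modular functions satisfying
\[ E_\lambda(\tau+1)=e(Q(\lambda))E_\lambda(\tau),\qquad E_\lambda(-1/\tau)=N^{-4}\sum_\mu e(-(\lambda,\mu))E_\mu(\tau). \]
For $\lambda\in\frac1N\Mat(\Z)$, we write $c_E(\lambda)$ for the coefficient of $q^{Q(\lambda)}$ in $E_\lambda$. For $B\in\Gamma$, we put $E^B_\lambda=E_{\lambda B^{-1}}$.
\end{defn}

Multiplication by $\Gamma$ on either side preserves $Q$, so such relabelings preserve Weil functions. Let $(v;w)$ be the matrix with rows $v$ and $w$, and let $[v,w]$ be its determinant. Define an invertible, unitary transform by
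\[ \hat E_{(u;v)}=N^{-2}\sum_{w\in\Lambda^2}e([u,w])\,E_{(v;w)}\qquad(u,v\in\Lambda^2). \]
Since $[uB,wB]=[u,w]$, we have
\begin{equation} \label{eq:right}
\widehat{E^B}_X=\hat E_{XB^{-1}}.
\end{equation}

\begin{lem} \label{lem:fourier}
A collection $E$ of modular functions is a Weil function if and only if $\hat E_{\gamma X}(\gamma\tau)=\hat E_X(\tau)$ for all $\gamma\in\Gamma$ and all $X$. In that case $E_{-\lambda}=E_\lambda$. Each $F^{A,B}$ is a Weil function.
\end{lem}
\begin{proof}
We have $Q((v;w))=-[v,w]$, so the transform of $e(Q(\lambda))E_\lambda$ at $X=(u;v)$ is $\hat E_{(u-v;v)}=\hat E_{T^{-1}X}$. The transform of $N^{-4}\sum_\mu e(-(\lambda,\mu))E_\mu$ is
\[ N^{-6}\sum_{w,v',w'}e([u,w]+[v,w']+[v',w])\,E_{(v';w')}=\hat E_{(v;-u)}=\hat E_{S^{-1}X}, \]
because the sum over $w$ forces $v'=-u$. This proves the equivalence, and $\gamma=-1$ gives evenness. For $X=\sm\alpha\beta km$, Fourier inversion gives
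\begin{equation} \label{eq:Fhat}
\hat F_X=N^{-2}\sum_{n,r\in\Lambda}e(\alpha r-\beta n)F_\lambda=\begin{cases}f_{-k,\alpha}&\text{if $X$ is integral,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The vector $(-k,\alpha)$ is the bottom row of the adjugate of $X$, so replacing $X$ by $\gamma X$ multiplies it on the right by $\gamma^{-1}$. By (a), $F$ is a Weil function, and hence so is $F^{A,B}$.
\end{proof}

Restricted to $\lambda\in M^\vee$, the two transformation laws for $F$ say that it is of type $\rho_M$ in the sense of \cite{C12}.

Our products are indexed by
\[ D=\left\{\lambda=\sm0mnr\ :\ m,n\in\tfrac1N\Z,\ r\in\Lambda\right\}. \]
For $\lambda\in D$, both $c_E(\lambda)$ and $x_\lambda:=e\left(\frac{m\sigma+n\tau+r}{N}\right)$ are well-defined. Only finitely many $\lambda\in D$ have $mn<0$ and $c_E(\lambda)\ne0$. The remaining terms are controlled by the usual estimate.

\begin{lem} \label{lem:conv}
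For any Weil function $E$, there is $C>0$ such that $\sum_{\lambda\in D,\ m,n\ge0}|c_E(\lambda)x_\lambda|$ converges locally uniformly on the convex domain $U=\{y_1y_2>C\}\subset\HH\times\HH$. One $C$ serves for all $F^{A,B}$.
\end{lem}
\begin{proof}
The function $\sum|E_\lambda|^2=\sum|\hat E_X|^2$ is $\Gamma$-invariant and grows at most exponentially on the standard fundamental domain. If $y=\im\tau\le1$, then $\im\gamma\tau\le1/y$ for all $\gamma\in\Gamma$, so $|E_\lambda(\tau)|\le\exp(C_1/y)$ for some $C_1$. Integrating along $y=\nu^{-1/2}$ bounds the coefficient of $q^\nu$ by $\exp((C_1+2\pi)\sqrt\nu)$ for $\nu\ge1$. Now use $2\sqrt{mn}\le(my_1+ny_2)/\sqrt{y_1y_2}$. All $F^{A,B}$ have the same set of components, so $C$ is uniform.
\end{proof}

\subsection{Hecke sums} \label{sec:hecke}

For a Weil function $E$, the product
\[ P_E(\sigma,\tau)=\prod_{\lambda\in D,\ m>0}(1-x_\lambda)^{c_E(\lambda)} \]
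is defined by principal branches for every $\tau\in\HH$, as soon as $y_1$ exceeds a locally bounded function of $\tau$. This is what we mean below by ``for large $y_1$''.

\begin{prop} \label{prop:hecke}
For $\ell\in N^{-2}\Z_{>0}$, let $H_\ell(\tau)=\sum_X\hat E_X(X\tau)$, where $X$ runs over the matrices in $\frac1N\Mat(\Z)$ of determinant $\ell$, modulo left multiplication by $\Gamma$. For large $y_1$,
\[ P_E(\sigma,\tau)=\exp\Big(-\sum_\ell H_\ell(\tau)\frac{e(\ell\sigma)}{\ell}\Big),\qquad\text{and}\qquad P_E(\sigma,B\tau)=P_{E^B}(\sigma,\tau)\quad(B\in\Gamma). \]
\end{prop}
\begin{proof}
The sum $H_\ell$ is well-defined by Lemma \ref{lem:fourier}. Take the representatives $X=\sm\alpha\beta0m$ with $\alpha,m\in\frac1N\Z_{>0}$, $\alpha m=\ell$ and $\beta\in\frac1N\Z/m\Z$. Then
\[ \hat E_X(X\tau)=N^{-2}\sum_{n,r\in\Lambda}e(\alpha r-\beta n)\,E_{\sm0mnr}\Big(\frac{\alpha\tau+\beta}{m}\Big). \]
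A term $q^\nu$ of this component of $E$ has $\nu\in mn+\Z$, and its contribution depends on $\beta$ through the character $e(\beta(\nu/m-n))$. The sum of this character is $Nm$ if $\nu/m\equiv n\pmod N$, and zero otherwise. Renaming $\nu/m$ as $n$, we obtain, for fixed $\alpha$ and $m$,
\[ \frac{e(\ell\sigma)}{\ell}\sum_\beta\hat E_X(X\tau)=\frac1{N\alpha}\sum_{n\in\frac1N\Z}\ \sum_{r\in\Lambda}c_E(\lambda)\,x_\lambda^{N\alpha}. \]
Summing over $m$ and over the positive integers $N\alpha$ gives $-\log P_E$, with absolute convergence by Lemma \ref{lem:conv}. By \eqref{eq:right}, the Hecke sum for $E^B$ is $\sum_X\hat E_{XB^{-1}}(X\tau)=H_\ell(B\tau)$, which proves the second identity.
\end{proof}

\begin{cor}
For $B\in\Gamma$ and large $y_1$,
\begin{equation} \label{eq:first}
f(\sigma)-f(B\tau)=p^{-1}\prod_{\lambda\in D,\ m>0}(1-x_\lambda)^{c^{1,B}(\lambda)}.
\end{equation}
\end{cor}
\begin{proof}
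Define the Faber polynomials $\Phi_\ell$ by $\log\big(p(f(\sigma)-x)\big)=-\sum_{\ell\ge1}\Phi_\ell(x)p^\ell/\ell$, for $p$ small in terms of $x$. If $f=q^{-1}+\sum a_iq^i$, then
\[ p(f(\sigma)-f(\tau))=(1-p/q)\Big(1-\sum_{i,j\ge1}a_{i+j-1}p^iq^j\Big), \]
so $\Phi_\ell(f)=q^{-\ell}+O(q)$. No other polynomial in $f$ has this form. By \eqref{eq:Fhat}, the sum $H_\ell$ for $E=F$ vanishes unless $\ell\in\Z$, and is then the sum in (c). That sum is $q^{-\ell}+O(q)$ by (b), so $H_\ell=\Phi_\ell(f)$. Thus $f(\sigma)-f(\tau)=p^{-1}P_F(\sigma,\tau)$. Now replace $\tau$ by $B\tau$.
\end{proof}

\subsection{The divisor} \label{sec:divisor}

If $Q(\lambda)<0$, then $\lambda^\perp=\{\lambda(\sigma,\tau)=0\}\subset\HH\times\HH$ is the graph of the M\"obius transformation $\sigma\mapsto-\frac{m\sigma+r}{k\sigma+n}$. It is an irreducible curve, and it determines $\lambda$ up to a scalar.

\begin{prop} \label{prop:divisor}
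The function $f(\sigma)-f(\tau)$ vanishes along $\lambda^\perp$ to order $\sum_{t\in\Q_{>0}}c(t\lambda)$, and its divisor has no other components.
\end{prop}
\begin{proof}
The logarithmic differentials of the two sides of \eqref{eq:first} are meromorphic on $U$, so they agree there. The factors with $n\ge0$ contribute no poles. A factor $1-x_\mu$ with $n<0$ vanishes simply along the lines $\tilde\mu^\perp$, where $\tilde\mu$ runs over the lifts of $\mu\in D$ to a rational matrix. Comparing residues, we see that the divisor of $f(\sigma)-f(B\tau)$ in $U$ consists of the lines $\lambda^\perp$ with $k=0$ and $m>0>n$, with multiplicities $\sum_{t>0}c^{1,B}(t\lambda)$.

Given any $\lambda$ with $Q(\lambda)<0$, choose $B$ so that the first row of $\lambda B$ is a positive multiple of $(0,1)$. The line $(\lambda B)^\perp$ meets $U$, and $(\sigma,\tau)\mapsto(\sigma,B\tau)$ carries it to $\lambda^\perp$. Since $c^{1,B}(t\lambda B)=c(t\lambda)$, the order is as claimed.

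Every $\tau$ has the form $B\tau'$ with $\im\tau'>1/2$. Hence every zero with $y_1>2C$ lies on the graph of some $\mu\in GL_2^+(\Q)$ with $f\circ\mu=f$. Let $d$ be the degree of $f$ on the compact modular curve $X(N)$. Choose $\sigma_0$ with $\im\sigma_0>2C$ such that $f$ takes the value $f(\sigma_0)$ at $d$ distinct points of $\Gamma(N)\backslash\HH$. These points have the form $\mu_1\sigma_0,\dots,\mu_d\sigma_0$ with $f\circ\mu_i=f$. For $\sigma$ outside a countable set, the points $\mu_i\sigma$ are still inequivalent under $\Gamma(N)$, so they exhaust the fiber over $f(\sigma)$. Thus all but countably many zeros lie on the graphs of the $\gamma\mu_i$ with $\gamma\in\Gamma(N)$, and there is no further component.
\end{proof}

\begin{cor} \label{cor:real}
The function $f$ is invariant under $\Gamma_0(N)$. The coefficients $c_{i,j}(\nu)$ are real, and they are integers for $\nu<0$.
\end{cor}
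\begin{proof}
The graph of an element of $\Gamma_0(N)$ is $\lambda^\perp$ for some $\lambda\in M$ with $Q(\lambda)=-1$ and $\gcd(k,n)=1$. The order along it is $\sum_{t\in\Z_{>0}}c_{0,0}(-t^2)=1$ by \eqref{eq:row}. This proves the invariance.

Let $i,j\in\Z$, and let $\nu\in ij/N+\Z$ be negative. The order along $\lambda^\perp$ for $\lambda=\sm{-i}{1}{\nu-ij/N}{j/N}$ is
\[ c_{i,j}(\nu)+\sum_{t\ge2}c_{ti,tj}(t^2\nu). \]
This is an integer, so $c_{i,j}(\nu)\in\Z$ by induction from the most negative exponent.

The functions $f^*_{i,j}(\tau)=\overline{f_{i,-j}(-\bar\tau)}$ satisfy (a) and (b), and the vector-valued function attached to them has coefficients $\overline{c_{i,j}(\nu)}$. The differences $f_{i,j}-f^*_{i,j}$ therefore have no pole at $i\infty$. By (a) they have no pole at any cusp, so they are constant. They vanish for $i=0$ by (b), and every $\Gamma$-orbit of indices contains some $(0,j)$. Hence $f^*_{i,j}=f_{i,j}$ for all $i,j$.
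\end{proof}

\noindent\textbf{Remark:} By Proposition \ref{prop:divisor}, $f(\sigma)=f(\tau)$ only when some symmetry of $f$ takes $\sigma$ to $\tau$. So the genus zero property comes out as a consequence.

\subsection{Products at all cusps} \label{sec:all}

Proposition \ref{prop:hecke} moves the factors with $m>0$. For those with $m=0$ we use a classical fact. Let $\BB$ be the function of period one that equals $x^2-x+\frac16$ on $[0,1]$. For nonzero $a=(a_1,a_2)\in(\Q/\Z)^2$, represented with $0\le a_1<1$, the Siegel function $g_a$ has absolute value
\[ |g_a(\tau)|=|q|^{\BB(a_1)/2}\prod_{j\ge0}\big|1-e((j+a_1)\tau+a_2)\big|\prod_{j\ge1}\big|1-e((j-a_1)\tau-a_2)\big|, \]
and $|g_a(B\tau)|=|g_{aB}(\tau)|$ for all $B\in\Gamma$ \cite[Chapter 2, \S1]{KL81}.

\begin{lem} \label{lem:siegel}
Let $E$ be a Weil function with real coefficients and $c_E(0)=0$. Put
\[ \kappa_E=\prod_{0\ne r\in\Lambda}|1-e(r/N)|^{c_E\sm000r/2},\qquad b_E=\frac14\sum_{n,r\in\Lambda}c_E\sm00nr\BB(n/N), \]
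\[ G_E(\tau)=\kappa_E\,e(b_E\tau)\prod_{\lambda\in D,\ m=0,\ n>0}(1-x_\lambda)^{c_E(\lambda)}. \]
Then $|G_E(B\tau)|=|G_{E^B}(\tau)|$ for all $B\in\Gamma$.
\end{lem}
\begin{proof}
Since $Q((0;w))=0$, the exponent $c_E((0;w))$ depends only on $w\in\Lambda^2$, and it is even in $w$. Comparing factors gives $|G_E|=\prod_{0\ne w\in\Lambda^2}|g_{w/N}|^{c_E((0;w))/2}$. Now apply the transformation law.
\end{proof}

Fix $A,B\in\Gamma$. Remove from the quadrant $y_1,y_2>0$ the finitely many rays $my_1+ny_2=0$ for which $\lambda\in D$, $mn<0$ and $c^{A,B}(\lambda)\ne0$. The remaining components are the Weyl chambers. We write $(\lambda,W)>0$ if $my_1+ny_2>0$ on the chamber $W$, and we define the Weyl vector of $W$ by the following finite sums over $\lambda\in D$:
\[ \rho_1=b_{F^{B,A}}-\frac1N\sum_{(\lambda,W)>0,\ n<0}m\,c^{A,B}(\lambda),\qquad \rho_2=b_{F^{A,B}}-\frac1N\sum_{(\lambda,W)>0,\ m<0}n\,c^{A,B}(\lambda). \]

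\begin{thm} \label{thm:main}
For any Hecke family, any $A,B\in\Gamma$ and any Weyl chamber $W$, there is a constant $\kappa$ of absolute value $\kappa_{F^{A,B}}$ such that, on $U$,
\begin{equation} \label{eq:main}
f(A\sigma)-f(B\tau)=\kappa\,e(\rho_1\sigma+\rho_2\tau)\prod_{\lambda\in D,\ (\lambda,W)>0}(1-x_\lambda)^{c^{A,B}(\lambda)}.
\end{equation}
At $(i\infty,i\infty)$ and $(i\infty,0)$ we have, with $m$ running over positive integers,
\begin{align}
f(\sigma)-f(\tau)&=p^{-1}\prod_{m>0,\ n\in\Z}\ \prod_{j\in\Z/N\Z}(1-e(j/N)p^mq^n)^{c_{0,j}(mn)}, \label{eq:infinf}\\
f(\sigma)-f(-1/\tau)&=p^{-1}\prod_{m>0,\ n\in\frac1N\Z}(1-p^mq^n)^{c_{m,Nn}(mn)}. \label{eq:infzero}
\end{align}
\end{thm}
\begin{proof}
The finitely many factors with $mn<0$ have integer exponents by Corollary \ref{cor:real}. So all of our products are meromorphic on $U$, and \eqref{eq:first} holds on all of $U$. Since the exponents are even in $\lambda$, we may also \emph{flip} any such factor, using $1-x_\lambda=-x_\lambda(1-x_{-\lambda})$.

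Let $E=F^{A,1}$. Write \eqref{eq:first} with $A$ in place of $B$, and exchange $\sigma$ and $\tau$. By \eqref{eq:sym},
\[ f(A\sigma)-f(\tau)=-q^{-1}\prod_{\lambda\in D,\ n>0}(1-x_\lambda)^{c_E(\lambda)}. \]
Also by \eqref{eq:sym}, $c_E(\lambda)=0$ for $\lambda\in D$ with $n=0$, and in particular $\kappa_E=1$. Flipping the factors with $m<0$ therefore gives
\[ |f(A\sigma)-f(\tau)|=|e(s\sigma+t\tau)\,G_E(\tau)\,P_E(\sigma,\tau)| \]
for some real numbers $s$ and $t$. By Proposition \ref{prop:hecke} and Lemma \ref{lem:siegel}, for any $\gamma\in\Gamma$ and large $y_1$,
\begin{equation} \label{eq:moved}
|f(A\sigma)-f(\gamma\tau)|=|e(s\sigma+t\,\gamma\tau)\,G_{E^\gamma}(\tau)\,P_{E^\gamma}(\sigma,\tau)|.
\end{equation}
The matrix $\gamma=\sm10{N^2}1$ fixes both $f$ and $E$. Comparing the last two displays gives $t\im\gamma\tau=t\im\tau$ for all $\tau$, so $t=0$.

Now take $\gamma=B$ in \eqref{eq:moved}, so that $E^\gamma=F^{A,B}$. Two meromorphic functions on $U$ with the same absolute value on an open set differ by a constant of absolute value one. Flipping the factors that are negative on $W$, we obtain \eqref{eq:main} with the correct $|\kappa|$ and $\rho_2$, and with some real number in place of $\rho_1$. Apply this result to $(B,A)$ and the reflected chamber, and exchange the variables. By \eqref{eq:sym} we get the same infinite product, now with $\rho_1$ as the coefficient of $\sigma$. The two exponential factors must be proportional, which proves \eqref{eq:main}.

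The last two formulas are \eqref{eq:first} for $B=1$ and $B=S$. Indeed, on $D$ the function $c(\lambda)$ equals $c_{0,Nr}(mn)$ for $m,n\in\Z$, the function $c^{1,S}(\lambda)$ equals $c_{m,Nn}(mn)$ for $m,r\in\Z$, and both vanish otherwise. It remains to group the factors by the class of $r$ modulo $1$, using the case $d=N$ of
\begin{equation} \label{eq:dist}
\prod_{j\in\Z/d\Z}\Big(1-e\Big(\frac{x+j}{d}\Big)\Big)=1-e(x). \qedhere
\end{equation}
\end{proof}

\subsection{Replicable functions} \label{sec:rep}

A function $f=q^{-1}+O(q)$ is replicable if there are series $f^{(a)}=q^{-1}+O(q)$, necessarily unique, such that
\begin{equation} \label{eq:rep}
\Phi_\ell(f(\tau))=\sum_{ad=\ell}\ \sum_{0\le b<d}f^{(a)}\Big(\frac{a\tau+b}{d}\Big)\qquad(\ell\ge1).
\end{equation}

\begin{prop} \label{prop:rep}
Let $f$ be a replicable modular function for $\Gamma_0(N)$. Then $f^{(\ell)}=f^{(\gcd(\ell,N))}$, and this is a modular function for $\Gamma_0(N/\gcd(\ell,N))$. There is a unique Hecke family of level $N$ with $f_{0,a}=f^{(a)}$ for all $a\ge1$.
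\end{prop}
\begin{proof}
Let $X=\sm ab0d$ run over the matrices in \eqref{eq:rep}. Each $\delta\in\Gamma_0(N)$ permutes them by the rule $X\delta=\gamma X'$ with $\gamma\in\Gamma$. The first columns give $(a\delta_{11},0)\equiv a'(\gamma_{11},\gamma_{21})\pmod N$. So $\gcd(a,N)$ and $\gcd(a',N)$ have a common value $s$, and $\gamma\in\Gamma_0(N/s)$. It follows that $\sum_{\gcd(a,N)=s}\phi(X\tau)$ is invariant under $\Gamma_0(N)$ whenever $\phi$ is invariant under $\Gamma_0(N/s)$.

We use induction on $\ell$. Equation \eqref{eq:rep} expresses $f^{(\ell)}(\ell\tau)$ in terms of $f$ and earlier replicates, so $f^{(\ell)}$ is holomorphic on $\HH$, with at most exponential growth at the cusps. Put $h=f^{(\ell)}$ if $\ell\mid N$, and $h=f^{(\ell)}-f^{(\gcd(\ell,N))}$ otherwise. By induction, $h(\ell\tau)$ differs from $\Phi_\ell(f)$ by sums of the kind just considered, so it is invariant under $\Gamma_0(N)$. Thus $h$ is invariant under $T$ and under all matrices $\sm{\delta_{11}}{\ell\delta_{12}}{\delta_{21}/\ell}{\delta_{22}}$ with $\delta\in\Gamma_0(N)$.

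\noindent\textbf{Case 1:} $\ell\mid N$. These matrices and $T$ generate $\Gamma_0(N/\ell)$. Indeed, given an element of that group, we can multiply on the left by a power of $T$ to make the upper left entry prime to $\ell$, and then on the right to make the upper right entry divisible by $\ell$.

\noindent\textbf{Case 2:} $\ell\nmid N$. The stabilizer of $h$ in $SL_2(\R)$ contains $\Gamma(N\ell)$ and $T\sm10{N/\ell}1$. If $h$ were nonconstant, this stabilizer would be discrete, so it would contain $\Gamma(N\ell)$ with finite index. Each of its elements would then have a power in $\Gamma$, and hence an algebraic integer as its trace. But $2+N/\ell\notin\Z$. So $h$ is constant, and $h=O(q)$ gives $h=0$.

Finally, the vectors $(0,s)$ with $s\mid N$ represent the $\Gamma$-orbits in $(\Z/N\Z)^2$, and $(0,s)\gamma$ has first coordinate zero exactly when $\gamma\in\Gamma_0(N/s)$. So $f_{(0,s)\gamma}=f^{(s)}\circ\gamma$ is well-defined, satisfies (a), and has $f_{0,a}=f^{(a)}$. Conditions (b) and (c) follow.
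\end{proof}

This completes the proof of the first theorem of Section 1. It applies in particular to the McKay-Thompson series $T_g$, whose replicates are the $T_{g^a}$ by \cite{B92}.

\section{Lattice notation and an example} \label{sec:compare}

\subsection{The statement in terms of norm zero vectors}

Theorem \ref{thm:main} uses the same denominator $N$ at every cusp, whereas \cite{C12} follows \cite{B98} in using a primitive norm zero vector $z\in M$. We check that the two statements agree.

Let $K=(M\cap z^\perp)/\Z z$, let $(z,M)=m_z\Z$, and choose $z'\in M\otimes\R$ of norm zero with $(z,z')=1$. A point of $\HH\times\HH$ corresponds to a complex norm zero vector $Z_M$ with $(z,Z_M)=1$, and $Z$ is its component orthogonal to $z$ and $z'$. Write $c_\delta(\nu)$ for the coefficients of $F_\delta$. For $\lambda\in K^\vee$, let $c_K(\lambda)$ be the sum of $c(\mu)$ over the $\mu\in(M^\vee\cap z^\perp)/\Z z$ lying over $\lambda$. The vector denoted $\rho(K,W,F_K)$ in \cite{B98} and \cite{C12}, here $\rho(W)$, is determined by two rules \cite[Section 6 and Theorem 10.4]{B98}, which we quote only to identify the notation:
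\begin{enumerate}
\item $\rho(W')-\rho(W)=\sum c_K(\lambda)\lambda$, summed over $\lambda\in K^\vee$ with $(\lambda,W)>0>(\lambda,W')$.
\item If a primitive norm zero vector $w\in K$ lies in the closure of $W$, then the coefficient of $w$ in $\rho(W)$, in a basis of norm zero vectors, is $\frac14\sum_{xw\in K^\vee,\ x\bmod1}c_K(xw)\BB(x)$.
\end{enumerate}

\begin{cor} \label{cor:lattice}
For any Hecke family, $f(\sigma)-f(\tau)$ is invariant under $\Gamma_0(N)\times\Gamma_0(N)$, has the divisor given in Proposition \ref{prop:divisor}, and satisfies \eqref{eq:infinf} and \eqref{eq:infzero}. Near the cusp of any $z$, and for any Weyl chamber $W$, it equals
\[ e((Z,\rho(W)))\prod_{\substack{\lambda\in K^\vee\\(\lambda,W)>0}}\ \prod_{\substack{\delta\in M^\vee/M\\ \delta|z^\perp=\lambda}}\big(1-e((\lambda,Z)+(\delta,z'))\big)^{c_\delta(Q(\lambda))} \]
times a constant of absolute value $\prod_{0<j<m_z}|1-e(j/m_z)|^{c_{jz/m_z}(0)/2}$.
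\end{cor}
\begin{proof}
Only the last sentence remains to be checked. The matrix $z$ has rank one, so $A^\tr zB=\sm000h$ for some $A,B\in\Gamma$ and some positive integer $h$. Primitivity gives $h\mid N$. In the coordinates $A^\tr\lambda B$, the space $z^\perp$ is given by $k=0$, and $(\mu,Z_M)=\mu(\sigma,\tau)/h$.

The pairs $(\lambda,\delta)$ correspond to the vectors $\mu\in(M^\vee\cap z^\perp)/\Z z$, and the factor for $\mu$ is $1-e((m\sigma+n\tau+r)/h)$, with $r$ taken modulo $h$. Identity \eqref{eq:dist} with $d=N/h$ turns these factors into those of \eqref{eq:main}. The vectors $jz/m_z$ are the $\mu$ with $m=n=0$, so the same identity turns the constant into $\kappa_{F^{A,B}}$. Here the factors with $r\in h\Z$ have exponent $c_{0,0}(0)=0$.

For the Weyl vector, note that $\frac1h\sum_{r\bmod h}=\frac1N\sum_{r\bmod N}$ on functions of period $h$. Hence rule (1) gives the same jumps as our definition of $(\rho_1,\rho_2)$. The chamber where $y_1/y_2$ is large has $w=(m,n)=(0,h')$ in its closure, with $h'\mid N$. By rule (2), the coefficient of $\tau$ in $(Z,\rho(W))$ for this chamber is
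\[ \frac{h'}{4h}\sum_{n\bmod h'}\ \sum_{r\bmod h}c^{A,B}\sm00nr\BB(n/h'). \]
This equals $b_{F^{A,B}}=\rho_2$, by the relation $\BB(x)=d\sum_{j\bmod d}\BB\left(\frac{x+j}{d}\right)$ with $d=N/h'$. The opposite chamber gives $\rho_1$ in the same way.

Finally, \cite{C12} counts a ray as a wall only if some $c_K(\lambda)$ belonging to it is nonzero. For any other ray, the factors belonging to it form a rational function of one exponential, with total degree zero and value $1$ at the origin. It has no finite poles by Proposition \ref{prop:divisor}, so it equals $1$, and the ray can be ignored.
\end{proof}

\noindent\textbf{Remark:} Carnahan also records that the regularized theta integral of $F$ is $-4\log|f(\sigma)-f(\tau)|$. This follows, as in \cite{C12}, by comparing \eqref{eq:infinf} with Borcherds's evaluation of that integral at the single cusp $(i\infty,i\infty)$. Nothing above depends on it.

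\subsection{A monstrous example}

Take $N=2$ and the series $f=\eta(\tau)^{24}/\eta(2\tau)^{24}+24$ of class 2B, so that $f_{0,0}=J$ and
\[ f(-1/\tau)=24+2^{12}(q^{1/2}+24q+300q^{3/2}+\cdots). \]
Then $F_{0,0}=q^{-1}+98580q+\cdots$ and $F_{1,0}=24+98304q+\cdots$. At the cusp $(0,0)$ we have $c^{S,S}(\lambda)=c_{r,0}(mn)$ for $m,n,r\in\Z$, and zero otherwise. In the chamber $y_1>y_2$, our formulas give $|\kappa|=2^{24/2}$, $\rho_2=\frac{24}{4}\left(\frac16-\frac1{12}\right)=\frac12$ and $\rho_1=\frac12-\frac12=0$. Therefore
\[ f(-1/\sigma)-f(-1/\tau)=-2^{12}q^{1/2}\prod_{m,n}(1-p^{m/2}q^{n/2})^{c_{0,0}(mn)}(1+p^{m/2}q^{n/2})^{c_{1,0}(mn)}, \]
where the product is over integers with $m>0$, or $m=0<n$, and the sign is fixed by the leading term. As a check, divide by $2^{12}(p^{1/2}-q^{1/2})$ and compare coefficients of $p^{1/2}q^{1/2}$. The result is $300=24^2-98580+98304$.

\section{Open problems}

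\begin{enumerate}
\item To read \eqref{eq:infzero} as the denominator formula of a Lie algebra, one needs non-negative exponents. For McKay-Thompson series, \cite{C12} obtains them from twisted modules and the tables of \cite{CN79}. Can this positivity be proved from the replication identities and a simple condition on $f$?
\item The Fourier transform of Section \ref{sec:vector} is not specific to cyclic groups, but we used the normalization (b) to start the argument. Does the method give products at all cusps for Hecke-monic functions attached to non-cyclic abelian groups?
\end{enumerate}

\end{document}
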